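\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,mdframed}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sort}{\mathsf{sort}}
\newcommand{\Mix}{\mathbf{Mix}}
\newcommand{\Orient}{\mathbf{Orient}}
\newcommand{\Rank}{\mathbf{Rank}}
\newcommand{\Z}{\mathbb{Z}}
\setlist{leftmargin=6mm,itemsep=1pt,topsep=3pt}

\title{\bf Sorting Short Keys with a Tower of Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large must a shallow circuit be to sort $n$ elements with $k$-bit keys and $w$-bit payloads? Lin and Shi (SODA'22) proved that for $n>2^{4k+7}$, depth $O(\log n+\log w)$ is attainable with size $O(nk(w+k))$, up to $\log^*$ factors. Their proof analyzes the inside of the AKS sorting network and builds a compaction circuit through a long chain of intermediate primitives.

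We give a short proof of their theorem, which also removes the $\log^*$ factors. It consists of one reduction, used twice, and it treats AKS as a black box. The main new idea is to find routes in an expander by passing to smaller and smaller quotients of that expander, so that the total cost of finding the routes is linear.
\end{abstract}

\section{Introduction}

Consider an array of $n$ elements, each made of a $k$-bit key and a $w$-bit payload. The network of Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS} sorts it with $O(n\log n)$ comparators, and hence with $O(n(w+k)\log n)$ boolean gates. Asharov, Lin, and Shi~\cite{ALS} discovered that for short keys the factor $\log n$ can be lowered to $k$, at the price of a $\mathrm{poly}(\log^* n)$ factor and a large depth. They asked for size $O(nk(w+k))$ together with logarithmic depth. Kouck\'y and Kr\'al~\cite{KK} reached depth $O(\log^3 n)$ with size overhead $1+\log^*n-\log^*(w+k)$. Independently, Lin and Shi~\cite{LS} reached depth $O(\log n+\log w)$ with size
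\[
O(nk(w+k))\cdot\max\bigl(1,\mathrm{poly}(\log^*n-\log^*(w+k))\bigr)
\]
for $n>2^{4k+7}$. In an epilogue they combined the two papers and made the polynomial linear. To our knowledge this is the best bound so far.

The proof of Lin and Shi has two substantial halves. One handles $1$-bit keys, by way of lossy loose compactors, approximate splitters, approximate tight compactors, and sparse loose compactors. The other passes from $1$-bit to $k$-bit keys, using an invariant from the analysis of AKS and a separate procedure for correcting errors. This suggests a question:
\begin{quote}
{\it Is there a direct construction that handles all key lengths at once?}
\end{quote}

\subsection{Our Main Result}

We give such a construction, and it has no $\log^*$ overhead.

\begin{theorem}[Sorting circuits for short keys]\label{thm:main}
For all $n\ge2$ and $k,w\ge1$, an array of $n$ elements with $k$-bit keys and $w$-bit payloads can be sorted by a boolean circuit of constant fan-in and fan-out, size $O(nk(w+k))$, and depth $O(\log n+k+\log w)$. In particular, if $n>2^{4k+7}$, the depth is $O(\log n+\log w)$.
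\end{theorem}

This implies the main theorem of~\cite{LS} and its sharpening in their epilogue, and it answers the question of~\cite{ALS}. For $k=1$ it gives tight compaction in size $O(nw)$. The circuits can be constructed in polynomial time. They touch the payloads only through $O(nk)$ conditional swaps, which for $k\le\log n$ is optimal among circuits that treat payloads as indivisible~\cite{LSX}. We do not optimize constants.

Apart from textbook circuit gadgets, we rely on two classical results: the existence of sorting networks of logarithmic depth, and the eigenvalue bound for the Margulis--Gabber--Galil graphs. No lemma of~\cite{ALS,KK,LS} is assumed.

\subsection{Technical Highlights}

\paragraph{Aligning instead of sorting.}
The sorted sequence of \emph{keys} is easy to compute by counting. What remains is to move the elements so that a given key array $x$ turns into a given permutation $t$ of it. We call this \emph{alignment}. We apply the same shuffling procedure to $x$ and to $t$, after which they agree almost everywhere. A plain comparison finds the disagreements, and these form a smaller alignment problem. Stability never matters, so $1$-bit keys need no separate treatment.

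\paragraph{Peeling down a tower of quotients.}
To gather the disagreements into a short array, we must spread them over the vertices of an expander. The usual peeling procedure takes $O(\log n)$ rounds of $O(n)$ gates each. The $\log^*$ factors in earlier work arise from bootstrapping this cost away. Our expanders are defined modulo a power of $2$, so each one covers a smaller one. After every round we project the unresolved edges to the smaller graph and continue there. The cost of the rounds then falls geometrically, while the payloads still travel through a single graph.

\section{Technical Roadmap}

\subsection{One Reduction, Used Twice}

Fix a parameter $R\ge 2^k$, and place the $n$ elements on the edges of a bipartite expander of degree $D=R^{O(1)}$. The reduction has three parts.
\begin{enumerate}
\item {\it Mix} (Section~\ref{sec:mix}). Sort at each left vertex and then at each right vertex. The outcome is nearly independent of the initial order, so the outcomes for $x$ and $t$ differ on few edges.
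\item {\it Orient} (Section~\ref{sec:orient}). Assign each such edge to one of its endpoints, so that no vertex gets more than $D/(2R)$ edges.
\item {\it Extract and align} (Section~\ref{sec:reduce}). Every vertex packs its edges into $D/(2R)$ slots. Align these $n/R$ slots, undo the packing, and undo the mixing of $t$.
\end{enumerate}
So aligning $n$ elements reduces to sorting blocks of $D$ elements and aligning $n/R$ elements. In Section~\ref{sec:final} we first iterate this with $R=4^k$, sorting the blocks by AKS. The result has the right size, but its depth is quadratic in $\log n$. We then apply the reduction once with $R\approx\max(2^k,\log n)$. Now the blocks are small enough for the first construction, and the $n/R$ remaining elements are few enough for AKS.

\subsection{Additional Related Work}

The plan of fixing most positions, extracting the others, and routing back comes from Pippenger's self-routing superconcentrators~\cite{Pip}. It also underlies~\cite{AKLPS,ALS,LS}. Peeling appears in~\cite{ALM,Pip}, and our analysis of one round on the edges of a bipartite graph resembles Z\'emor's~\cite{Zem}. Merging positions into groups to make route finding cheaper is an idea of~\cite{ALS,KK,LS}. What we add is to take the groups to be the fibers of a covering map.

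Our mixer is the opening of Leighton's Columnsort~\cite{Lei}, with an expander in place of the transposition. From~\cite{LS} we take the pipelining of comparators, and the idea of running a slow circuit on blocks of polylogarithmic size and AKS on $n/\log n$ leftovers. They also use a slow form of alignment. Sorting bare keys by counting and expanding is due to Kouck\'y and Kr\'al~\cite{KK}, and the depth in Lemma~\ref{lem:keys} was obtained in an appendix of~\cite{LS}. We include a short proof of that lemma.

The lower bound of~\cite{ALS} for unrestricted circuits assumes the Li--Li network coding conjecture, which has recently been disproved~\cite{ZLL}. We therefore claim optimal size only for indivisible payloads.

\section{Building Blocks}\label{sec:blocks}

We write $[m]:=\{0,\dots,m-1\}$ and $K:=2^k$, so keys lie in $[K]$. The nondecreasing rearrangement of $x$ is $\sort(x)$. Logarithms are in base $2$, and all constants hidden by $O(\cdot)$ are absolute. Gates have fan-in at most two. Fan-out is unrestricted until the last step of the proof.

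\subsection{Known Results}

\begin{fact}[AKS~\cite{AKS}]\label{fct:aks}
For every $n\ge2$ there is a sorting network on $n$ wires with $O(\log n)$ layers of disjoint comparators.
\end{fact}

\begin{fact}[Expanders~\cite{GG,JM}; see {\cite[Theorem 8.2]{HLW}}]\label{fct:gg}
For $q\ge1$, consider the eight permutations of $\Z_q^2$ that send $(a,b)$ to
\[
(a\pm2b,\,b),\quad (a\pm(2b+1),\,b),\quad (a,\,b\pm2a),\quad (a,\,b\pm(2a+1)).
\]
The operator that averages a function over these permutations has $\ell_2$-norm at most $5\sqrt2/8$ on the functions with sum zero.
\end{fact}

\begin{fact}[Textbook arithmetic; see, e.g., {\cite[Section 3]{KK}}]\label{fct:arith}
The sum of $m$ numbers of $b$ bits can be computed with $O(mb)$ gates in depth $O(\log(2mb))$. A binary number $h\in\{0,\dots,m\}$ can be converted to $m$-bit unary form with $O(m)$ gates in depth $O(\log(2m))$.
\end{fact}

\begin{fact}[Fan-out~\cite{HKP}; proved in Appendix~\ref{app:fanout}]\label{fct:fanout}
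A circuit with $S$ gates, depth $T$, and $m$ outputs is equivalent to a circuit of constant fan-out with $O(S+m)$ gates and depth $O(T+\log m)$.
\end{fact}

\subsection{Routers, Sorters, and Aligners}

A \emph{switch} exchanges the contents of two wires if its control bit is $1$, and does nothing otherwise. A \emph{router} consists of layers of disjoint switches, together with a \emph{control circuit} that computes their control bits. It acts on $n$ \emph{main} wires and any number of \emph{auxiliary} wires. Once the control bits are fixed, a router permutes the contents of its wires. Running it \emph{backward}, with the same control bits and the layers reversed, gives the inverse permutation.

A router \emph{carries $x$ to $y$} if, started with $x$ on the main wires and $0$ on all others, it ends with $y$ on the main wires and $0$ on all others. Here $0$ is just the smallest key.

\begin{definition}
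A \emph{sorter} is a router that, on control input $x\in[K]^n$, carries $x$ to $\sort(x)$. An \emph{aligner} is a router that, on control input $(x,t)$ where $t$ is a permutation of $x\in[K]^n$, carries $x$ to $t$. For any router we define
\[
\text{\it size}:=\#\text{switches}+\frac{\#\text{control gates}}{k},\qquad
\text{\it depth}:=\#\text{layers}+\text{depth of the control circuit}.
\]
\end{definition}

Pushing $b$-bit values through a router takes $O(b)$ gates per switch and constant depth per layer. Hence a control circuit may \emph{simulate} a router on keys, at a cost proportional to that router's size and depth.

\begin{lemma}[AKS as a router]\label{lem:aks}
There are a sorter and an aligner on $n$ wires, without auxiliary wires, of size $O(n\log n)$ and depth $O(\log n+k)$.
\end{lemma}
\begin{proof}
Turn each comparator of Fact~\ref{fct:aks} into a switch. The control circuit evaluates the comparators on the keys, most significant bit first. Each comparator keeps a state in $\{<,=,>\}$ for the prefixes read so far. Its $i$-th state and $i$-th output bits depend only on its previous state and its $i$-th input bits. So it needs $O(k)$ gates, and the $i$-th bits leave layer $\ell$ at depth $O(\ell+i)$. The last state gives the control bit. To align, run the sorter for $x$ forward and then the sorter for $t$ backward.
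\end{proof}

\subsection{Sorting Bare Keys}

\begin{lemma}[Sorter from aligner]\label{lem:keys}
Let $n\ge2$ be a power of $2$. The map $x\mapsto\sort(x)$ on $[K]^n$ can be computed with $O(nk^2)$ gates in depth $O(\log n+k)$. Consequently, an aligner becomes a sorter at an additional size $O(nk)$ and depth $O(\log n+k)$.
\end{lemma}
\begin{proof}
If $n<K$, use Lemma~\ref{lem:aks}. Otherwise we use a gadget $\Rank$, which takes $K$ numbers $a_i\in\{0,\dots,K\}$ and outputs $\#\{i:a_i\le u\}$ for every $u\in[K]$. To build it, sort the $2K$ numbers $2a_i$ and $2u+1$ by Lemma~\ref{lem:aks}, and send the position labels $0,\dots,2K-1$ backward through the network. The number $2u+1$ receives the label $u+\#\{i:a_i\le u\}$, from which we subtract $u$. This takes $O(Kk^2)$ gates and depth $O(k)$.

\emph{Counting.} Cut $x$ into $n/K$ blocks, apply $\Rank$ to each, and add the results by Fact~\ref{fct:arith}. This gives $s_u:=\#\{i:x_i\le u\}$ for all $u\in[K]$.

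\emph{Expanding.} Entry $i\in[n]$ of $\sort(x)$ equals $\#\{u\in[K]:s_u\le i\}$. Write $s_u=h_uK+l_u$ with $l_u\in[K]$. For $b\in[n/K]$, let $a_{b,u}$ be $K$, $l_u$, or $0$ according as $b<h_u$, $b=h_u$, or $b>h_u$. All these numbers can be read off the unary forms of the $h_u$ with $O(nk)$ gates. For $j\in[K]$ we have $s_u\le bK+j$ if and only if $a_{b,u}\le j$. So $\Rank(a_{b,0},\dots,a_{b,K-1})$ is block $b$ of $\sort(x)$.

In total we use $2n/K$ gadgets in two stages, and $O(nk)$ further gates of depth $O(\log n)$. For the last claim, give the aligner the control input $(x,\sort(x))$.
\end{proof}

\section{Expander Mixer}\label{sec:mix}

\subsection{The Graphs}

In Sections~\ref{sec:mix}--\ref{sec:reduce}, $R\ge K$ is a power of $4$, so $R\ge4$. We set
\[
\lambda:=R^{-6},\qquad d:=R^{108},\qquad D:=d/\lambda=R^{114},\qquad \delta:=2R^{-5},\qquad C:=D/(2R).
\]
Let $g_0,\dots,g_{d-1}$ be the $8^{36\log R}=d$ words of length $36\log R$ in the eight maps of Fact~\ref{fct:gg}. Each word is an affine map with integer coefficients and permutes $\Z_q^2$ for every $q$. Define $(Af)(v):=\frac1d\sum_{a\in[d]}f(g_a^{-1}v)$. The eight maps are closed under inversion, so $A$ is a power of the operator in Fact~\ref{fct:gg}. Since $(5\sqrt2/8)^6<1/2$,
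\begin{equation}\label{eq:spectral}
\|Af\|_2\le\lambda\|f\|_2\qquad\text{whenever }\textstyle\sum_v f(v)=0 .
\end{equation}

For $q$ a power of $2$, the bipartite multigraph $G_q$ has a copy of $\Z_q^2$ on each side. For every $v\in\Z_q^2$ and $j\in[D]$ it has an edge $(v,j)$, which joins $v$ on the left to $g_{j\bmod d}(v)$ on the right. We call $j$ the \emph{port} of the edge. Every vertex, on either side, has exactly one edge with each port. We write $N:=q^2$, and $n:=ND$ for the number of edges.

Let $U$ and $W$ be sets of left and right vertices, each of size at most $h$. Splitting $\mathbf 1_U$ into a constant and a function with sum zero, we get from~\eqref{eq:spectral} the usual bound on the number of edges between them:
\begin{equation}\label{eq:eml}
e(U,W)=D\,\langle A\mathbf 1_U,\mathbf 1_W\rangle\le Dh\,(h/N+\lambda).
\end{equation}

\subsection{Construction}

Identify the $n$ main wires with the edges of $G_q$. Given a sorter on $D$ wires, we obtain the following router.

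\begin{mdframed}
\begin{center}$\Mix(x)$\end{center}
\begin{enumerate}
\item Every left vertex sorts the keys on its $D$ edges, in order of ports.
\item Every right vertex then does the same.
\end{enumerate}
\end{mdframed}

\begin{lemma}[Mixing]\label{lem:mix}
If $t$ is a permutation of $x\in[K]^n$, then the outputs of $\Mix(x)$ and $\Mix(t)$ differ on at most $\delta n$ edges.
\end{lemma}
\begin{proof}
Fix $u\in[K]$ and call a key \emph{low} if it is at most $u$. The \emph{surplus} of a set of edges is the number of low keys on it in the run on $x$, minus that number in the run on $t$. After Step~1, let $f(v)$ be the surplus at the left vertex $v$, and $f'(r)$ the surplus at the right vertex $r$. Then $\sum_vf(v)=0$ and $|f(v)|\le D$.

In both runs the low keys at $v$ now fill an initial interval of ports. So the surplus of $v$ comes from $|f(v)|$ consecutive ports, all contributing with the same sign. Each residue class of ports modulo $d$ therefore has surplus within $1$ of $f(v)/d$. The edges of $r$ consist of class $a$ at the vertex $g_a^{-1}r$, for each $a\in[d]$. Hence $|f'(r)-(Af)(r)|\le d$. By Cauchy--Schwarz and~\eqref{eq:spectral},
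\[
\sum_r|f'(r)|\le Nd+\sqrt N\,\|Af\|_2\le Nd+\lambda ND=2\lambda n .
\]
After Step~2, exactly $|f'(r)|$ edges at $r$ are low in one run but not in the other. An edge on which the outputs differ has this property for some $u$. So there are at most $2K\lambda n\le\delta n$ such edges.
\end{proof}

\section{Linear-Sized, Logarithmic-Depth Orientation Circuit}\label{sec:orient}

\begin{lemma}[Orientation]\label{lem:orient}
There is a circuit with $O(n)$ gates and depth $O(\log n)$ that, given the indicator vector of a set $F$ of at most $\delta n$ edges of $G_q$, assigns every edge of $F$ to one of its endpoints so that no vertex receives more than $C$ edges.
\end{lemma}
\begin{proof}
If $N>R$, let $\bar q:=q/\sqrt R$. Reduction modulo $\bar q$ commutes with every $g_a$. So $(v,j)\mapsto(v\bmod\bar q,\,j)$ maps the edges of $G_q$ onto the $n/R$ edges of $G_{\bar q}$, and it takes the endpoints of an edge to the endpoints of its image. It preserves ports, so it is \emph{injective on the edges at any one vertex}.

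\begin{mdframed}
\begin{center}$\Orient_q(F)$\end{center}
\begin{enumerate}
\item {\it Base case.} If $N\le R$, assign every edge to its left endpoint and stop.
\item {\it Peel.} Call a vertex \emph{heavy} if it meets more than $C$ edges of $F$, and \emph{light} otherwise. Assign each edge of $F$ that has a light endpoint to such an endpoint. Let $F'$ be the set of remaining edges of $F$.
\item {\it Project.} Let $\bar F$ be the image of $F'$ in $G_{\bar q}$, and call $\Orient_{\bar q}(\bar F)$.
\item {\it Lift.} Assign each edge of $F'$ to the same side, left or right, as its image.
\end{enumerate}
\end{mdframed}

\paragraph{Correctness.}
We use induction on $q$. In the base case, $|F|\le\delta RD=2R^{-4}D\le C$. Otherwise, each side has at most $h:=|F|/C=2R|F|/D$ heavy vertices, and $h/N\le2R\delta=4R^{-4}$. Both endpoints of an edge of $F'$ are heavy, so~\eqref{eq:eml} gives
\[
|\bar F|\le|F'|\le 2R|F|\,(4R^{-4}+R^{-6})\le|F|/R\le\delta n/R .
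\]
Thus the recursive call is legal. A light vertex meets at most $C$ edges of $F$ altogether. A heavy vertex receives edges only in Step~4. These edges map injectively to edges received by its image in $G_{\bar q}$, so there are at most $C$ of them.

\paragraph{Performance bounds.}
Step~2 counts $D$ bits at each vertex, using Fact~\ref{fct:arith}. Step~3 takes an OR of $R$ bits for each edge of $G_{\bar q}$. So one level of the recursion has $O(n)$ gates and depth $O(\log R)$. The number of edges drops by a factor $R$ at each level. The total is $O(n)$ gates and depth $O(\log n)$.
\end{proof}

\section{Aligner from a Smaller Aligner}\label{sec:reduce}

\begin{theorem}[Reduction]\label{thm:reduce}
Let $R\ge K$ and $n\ge D=R^{114}$ be powers of $4$, and let $\sigma\ge1$. Suppose we have a sorter on $D$ wires of size at most $\sigma D$ and depth $\tau$, and an aligner on $n/R$ wires of size $S$ and depth $T$. Then there is an aligner on $n$ wires of size $S+O(\sigma n)$ and depth $T+O(\tau+\log n)$.
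\end{theorem}
\begin{proof}
Since $N=n/D$ is a power of $4$, we can identify the main wires with the edges of $G_q$ for $q=\sqrt N$. Each of the $2N$ vertices gets a \emph{buffer} of $D$ auxiliary wires, one for each of its edges. Let $Z$ consist of the last $C$ wires of every buffer, so that $|Z|=2NC=n/R$. Every sorter or aligner used below has its own auxiliary wires.

The control circuit simulates $\Mix(x)$ and $\Mix(t)$ to obtain their outputs $x'$ and $t'$. It computes the set $F$ of edges on which $x'$ and $t'$ differ, and runs $\Orient_q(F)$. This is legal by Lemma~\ref{lem:mix}. The switches are as follows.

\begin{mdframed}
\begin{center}$\mathbf{Align}(x,t)$\end{center}
\begin{enumerate}
\item {\it Mix.} Run $\Mix(x)$.
\item {\it Extract.} Swap each edge of $F$ with its wire in the buffer of the endpoint to which it is assigned. In every buffer, flag the wires just swapped with $1$ and the others with $0$, and run the sorter with these flags as its control input.
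\item {\it Align.} Run the smaller aligner on $Z$, with the control input given below.
\item {\it Reverse route.} Run Step~2 backward, and then run $\Mix(t)$ backward.
\end{enumerate}
\end{mdframed}

\paragraph{Correctness.}
Fix the control bits of Step~2, so that it is a fixed permutation of wires. For a vector $z$ on the main wires, let $E(z)$ be the contents of all wires after Step~2, when the auxiliary wires start at $0$. By Lemma~\ref{lem:orient}, each buffer has at most $C$ flags equal to $1$. Hence $E(\mathbf 1_F)$ vanishes outside $Z$. Since $x'$ and $t'$ agree outside $F$, the vectors $E(x')$ and $E(t')$ agree outside $Z$. They are permutations of each other, and therefore so are their restrictions to $Z$.

The control circuit computes these two restrictions by simulating Step~2, and gives them to the smaller aligner. Step~3 then turns $E(x')$ into $E(t')$. The contents of the wires thus evolve as
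\[
x\ \longrightarrow\ x'\ \longrightarrow\ E(x')\ \longrightarrow\ E(t')\ \longrightarrow\ t'\ \longrightarrow\ t,
\]
and all auxiliary wires end at $0$.

\paragraph{Performance bounds.}
The smaller aligner occurs once and is never simulated, so it contributes exactly $S$ and at most $T$. We also run or simulate $O(n/D)$ sorters, in a constant number of stages. They contribute size $O(\sigma n)$ and depth $O(\tau)$. What remains is $O(n)$ switches in four layers, $n$ comparisons of keys, and the orientation circuit. These have size $O(n)$ and depth $O(\log n)$, because $k\le\log n$.
\end{proof}

\section{Sorting Circuit for Short Keys}\label{sec:final}

\subsection{Using the Reduction Twice}

\begin{lemma}[Slow sorter]\label{lem:slow}
For every power of four $n\ge4$, there is a sorter on $n$ wires of size $O(nk)$ and depth $O(k+(\log n)^2/k)$.
\end{lemma}
\begin{proof}
Take $R:=4^k$, so that $\log D=O(k)$. Lemma~\ref{lem:aks} gives a sorter on $D$ wires with $\sigma,\tau=O(k)$. Apply Theorem~\ref{thm:reduce} to the lengths $n,n/R,n/R^2,\dots$ as long as they are at least $D$, and finish with the aligner of Lemma~\ref{lem:aks}. The sizes form a geometric series with sum $O(nk)$. There are at most $(\log n)/k$ applications, each adding depth $O(k+\log n)$, and the last aligner has depth $O(k)$. Lemma~\ref{lem:keys} turns the result into a sorter. The depth bound follows from $\log n\le k+(\log n)^2/k$.
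\end{proof}

\begin{lemma}[Fast sorter]\label{lem:fast}
For every power of four $n\ge4$, there is a sorter on $n$ wires of size $O(nk)$ and depth $O(\log n+k)$.
\end{lemma}
\begin{proof}
Let $R$ be the least power of $4$ with $R\ge\max(K,\log n)$, so that $\log D=O(k+\log\log n)$. If $n<D$, then $\log n=O(k)$ and Lemma~\ref{lem:aks} suffices.

Otherwise apply Theorem~\ref{thm:reduce} once. On $D$ wires use Lemma~\ref{lem:slow}, which gives $\sigma=O(k)$ and $\tau=O(k+(\log\log n)^2)=O(k+\log n)$. On the $n/R\le n/\log n$ remaining wires use Lemma~\ref{lem:aks}, which gives $S=O(n)$ and $T=O(\log n+k)$. Lemma~\ref{lem:keys} again turns the aligner into a sorter.
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Prefix every key with the bit $1$. Add all-zero elements until the length is a power of $4$, which at most quadruples it. Take the sorter of Lemma~\ref{lem:fast} for $(k+1)$-bit keys, feed the keys to its control circuit, and push the whole elements through its switches, with zeros on the auxiliary wires.

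The switches only permute elements. At the end, the keys on the main wires are sorted and all other keys are $0$. The original elements are exactly those with nonzero keys, so they occupy the last $n$ main wires in sorted order. Output them without the added bit.

The control circuit has $O(nk^2)$ gates, and the $O(nk)$ switches take $O(w+k)$ gates each. The depth is $O(\log n+k)$, and there are $n(w+k)$ outputs. Fact~\ref{fct:fanout} now gives constant fan-out, size $O(nk(w+k))$, and depth $O(\log n+k+\log w)$.
\end{proof}

\appendix

\section{Bounding Fan-Out}\label{app:fanout}

For completeness we prove Fact~\ref{fct:fanout}, which is due to Hoover, Klawe, and Pippenger~\cite{HKP}. Attach a terminal node to each output, and discard the nodes that reach no terminal. Let $p(v)$ be the number of paths from $v$ to terminals, with $p=1$ at a terminal. Since the fan-in is at most two, $p(v)\le m2^T$.

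For a non-terminal $v$, the number $p(v)$ is the sum of $p(u)$ over the wires $v\to u$. By Kraft's inequality, we can replace these wires by a binary tree of copy gates in which $u$ has depth at most $\lceil\log(p(v)/p(u))\rceil$. After nodes with one child are contracted, the tree has fewer gates than leaves. The circuit has at most $2S+m$ wires, so $O(S+m)$ gates are added. Along any path the logarithms telescope, so the depth grows by at most $T+1+\log(m2^T)$. \qed

\end{document}
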